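# Trees in partial higher-dimensional automata: model structures and their classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubut proved that trees are exactly the "cofibrant" partial higher-dimensional automata, and asked whether this comes from a Quillen model structure or a category of cofibrant objects. We extend his theorem from objects to maps and answer both questions. We construct a model structure in which the cofibrant objects are the trees, unfolding is cofibrant replacement, and every open map is a trivial fibration. Its class of weak equivalences is the smallest among all model structures that identify bisimilar objects. We also classify all model structures whose trivial fibrations are exactly the open maps, both on trees and on all partial automata.

## 1. Previous results

The main theorem of Dubut [5] says that a partial higher-dimensional automaton (pHDA) is a tree if and only if it lifts against all open maps in the sense of [10]. He proposed a dictionary:

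- path extensions are generating cofibrations;
- open maps are trivial fibrations;
- bisimilarity is weak equivalence;
- unfolding is cofibrant replacement.

He expected Quillen's axioms to fail for this dictionary as it stands. He left open whether it corresponds to some model structure, or at least to a category of cofibrant objects.

The closest results I know are the following.

- Reggio [12] constructs a model structure on presheaves over sequential Kripke paths. Its cofibrations are the monomorphisms, and they are generated by path extensions. Its fibrant objects are those called *determinate* below, and all parallel maps are homotopic. The construction uses Cisinski's theory for toposes. Neither pHDAs nor their trees form a topos, since both have non-invertible bijective morphisms.
- Chamoun [2] builds model structures from unique lifting properties. Applied to path extensions, this makes the trees cofibrant. However, only coverings become weak equivalences, so bisimilar objects are not identified in general.
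- Droz and Zakharevich [4] show that every bicomplete category has a model structure in which $X\to Y$ is a weak equivalence exactly when some map $Y\to X$ exists.
- Gaucher [6, 7] shows that several model structures on higher-dimensional transition systems lose causal information.

Theorem A and the finest structure on trees in Theorem C are higher-dimensional counterparts of Reggio's result. Theorem B(a) uses a relative version of the construction in [4]. To my knowledge, the optimality theorem B(b) and the classification in Theorem C have no earlier counterpart even for sequential systems.

## 2. Definitions and quoted facts

### Partial HDAs

Fix a nonempty alphabet $L$. An *operator* of length $n$ is a word $u\in\{0,1,*\}^n$. The composite $uv$ is obtained by substituting the letters of $v$ for the stars of $u$. For a word $w$ of length $n$, let $w|u$ be its subword at the stars of $u$. The *elementary* operator $e_i^\alpha$ has $\alpha\in\{0,1\}$ in position $i$ and stars elsewhere.

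Operators are the morphisms of the cube category, so Dubut's definition reads as follows. A *pHDA* is a set $X$ of cells with a type map $\lambda:X\to L^*$, a root of empty type, and partially defined faces $x\cdot u$ for $u$ of length $|\lambda(x)|$. The all-star operator acts as the identity, $\lambda(x\cdot u)=\lambda(x)|u$, and

$$\text{if }(x\cdot u)\cdot v\text{ is defined, then }x\cdot(uv)\text{ is defined and equal to it.}\tag{1}$$

Morphisms preserve the root, types and defined faces. An *HDA* is a pHDA in which all faces are defined.

The category $\mathbf{pHDA}$ consists of the models of a many-sorted universal Horn theory (compare [3]). It is therefore locally finitely presentable, and filtered colimits are computed on cells.

The initial object $\mathbf 0$ is a single root, and the terminal object $\mathbf 1$ is the HDA $L^*$. The coproduct $\vee$ glues roots. A product consists of tuples of cells of equal type, with componentwise faces. Any subset containing the root spans a sub-pHDA. Consequently every cell of a pushout comes from one of the objects glued.

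### Paths

A *symbol* is a triple $s=(w,i,\alpha)$ with $w\in L^*$, $1\le i\le|w|$ and $\alpha\in\{0,1\}$. A *step* $x\xrightarrow{s}y$ is one of the following:

- a *start*: $\alpha=0$, $\lambda(y)=w$ and $y\cdot e_i^0=x$;
- a *termination*: $\alpha=1$, $\lambda(x)=w$ and $x\cdot e_i^1=y$.

A *path* is a finite sequence of consecutive steps from the root. Its *spine* is its sequence of symbols. Let $\operatorname{tr}X$ be the set of spines of paths in $X$, and put $\top=\operatorname{tr}\mathbf 1$. A *language* is a nonempty prefix-closed subset of $\top$.

*Confluent homotopy* of paths is generated by replacing a run of terminations by another run with the same endpoints and the same composite operator. On spines, which are the paths of $\mathbf 1$, we write it as $\approx$. Thus $\sigma\approx\sigma'$ means that the two spines agree once each maximal run of terminations is replaced by its composite operator.

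The *path shape* $P_\sigma$ has cells $0,\dots,|\sigma|$. Its steps are those prescribed by $\sigma$, and its faces are the composites of these elementary faces. Morphisms $P_\sigma\to X$ are the paths in $X$ with spine $\sigma$ [5, Prop. 2]. For a language $K$ put

$$I_K=\{P_\sigma\to P_{\sigma s}:\sigma s\in K\},\qquad I=I_\top .$$

To *attach* $s$ to a path $P_\sigma\to X$ is to form the pushout with $P_\sigma\to P_{\sigma s}$.

Let $J$ be a set of maps. A map is *$J$-injective* if it has the right lifting property for $J$. A *$J$-cofibration* has the left lifting property for all $J$-injective maps. An object $X$ is *$J$-cofibrant* if $\mathbf 0\to X$ is a $J$-cofibration. By the small object argument, every map factors as a *relative $J$-complex* (a transfinite composite of pushouts of maps in $J$) followed by a $J$-injective map.

The $I$-injective maps are called *open*. Explicitly, $p$ is open if for every reachable cell $x$, every step out of $p(x)$ lifts to a step out of $x$. Two objects are *bisimilar* if they are joined by a span of open maps.

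A map $X\to Y$ gives $\operatorname{tr}X\subseteq\operatorname{tr}Y$, with equality if the map is open.

We write $X\preceq Y$ if there is a *simulation* from $X$ to $Y$. This is a relation $R$ between cells of equal type, relating the roots, such that $xRy$ and $x\xrightarrow{s}x'$ imply $y\xrightarrow{s}y'$ for some $y'$ with $x'Ry'$.

### Trees

A *tree* is a colimit of path shapes. Trees form the full subcategory $\mathbf{Tr}$. We use three results of [5].

- **(D1)** [Thm. 2] A pHDA is a tree if and only if every defined face is a composite of defined elementary faces, and each cell is reached by exactly one confluent homotopy class of paths.
- **(D2)** [§4.3] The inclusion of $\mathbf{Tr}$ has a right adjoint $U$, the *unfolding*, and the counit $UX\to X$ is open. The cells of $UX$ are the confluent homotopy classes of paths in $X$. Its steps are given by one-step extensions of paths.
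- **(D3)** [Thm. 3] The trees are exactly the $I$-cofibrant objects.

By (D2), $\mathbf{Tr}$ is closed under colimits, and its limits are obtained by applying $U$. In both categories, $\operatorname{tr}$ sends products to intersections.

If no step ends at a root, as is the case in trees, then $\operatorname{tr}$ sends nonempty coproducts to unions. In particular the tree $P_K=\bigvee_{\sigma\in K}P_\sigma$ has $\operatorname{tr}P_K=K$ for every language $K$.

### Model structures

A model structure consists of classes $(W,\mathrm{Cof},\mathrm{Fib})$ such that $W$ satisfies two-out-of-three, and both $(\mathrm{Cof},\mathrm{Fib}\cap W)$ and $(\mathrm{Cof}\cap W,\mathrm{Fib})$ are weak factorisation systems. We use these standard facts about the homotopy category $\mathrm{Ho}$ [9, §§1.2–1.3]:

- For $X$ cofibrant and $Z$ fibrant, $\mathrm{Ho}(X,Z)$ is the set of homotopy classes of maps $X\to Z$.
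- Coproducts of cofibrant objects are coproducts in $\mathrm{Ho}$.
- A map lies in $W$ if and only if it is invertible in $\mathrm{Ho}$.

Objects are *weakly equivalent* if they are isomorphic in $\mathrm{Ho}$. A model structure *respects bisimilarity* if bisimilar objects are weakly equivalent. This holds, for example, when all open maps lie in $W$.

## 3. Results

Throughout, $\mathcal C$ is either $\mathbf{pHDA}$ or $\mathbf{Tr}$.

**Theorem A (cofibrations).** *Let $A$ be a tree. A morphism $f:A\to B$ of pHDAs is an $I$-cofibration if and only if $B$ is a tree and $f$ is injective.*

Dubut's theorem is the case $A=\mathbf 0$. Some hypothesis on $A$ is needed: the proof of Lemma 8 constructs non-injective $I$-cofibrations.

Put $W_{\rm sim}=\{f:X\to Y\mid Y\preceq X\}$.

**Theorem B (an optimal model structure).**

*(a) $\mathcal C$ has a model structure with weak equivalences $W_{\rm sim}$ whose cofibrant objects are exactly the trees. Every open map is a trivial fibration, $UX\to X$ is a cofibrant replacement, and $\mathrm{Ho}$ is the preorder $\preceq$.*

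*(b) In every model structure on $\mathcal C$ that respects bisimilarity, $\mathrm{Ho}$ is a preorder, simulation-equivalent objects are weakly equivalent, and $W\supseteq W_{\rm sim}$.*

*(c) Neither bisimilarity nor any equivalence between bisimilarity and completed-trace equivalence is the weak equivalence relation of a model structure on $\mathcal C$. Simulation equivalence and trace equivalence both are.*

A completed trace is the spine of a path that cannot be extended. So (c) also rules out failure, readiness and ready-simulation equivalence [8]. Parts (b) and (c) assume nothing about the cofibrations or fibrations.

To state the classification, call a language $K$ *confluent* if

$$\sigma\approx\sigma',\quad \sigma s\in K,\quad\sigma'\in K\quad\Longrightarrow\quad\sigma's\in K .$$

For a set $E$ of start symbols, let $K_E$ be the set of spines using only symbols from $E$. The *admissible* languages are:

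- for $\mathcal C=\mathbf{Tr}$, the confluent languages;
- for $\mathcal C=\mathbf{pHDA}$, the languages $K_E$ together with $\top$.

Both collections are closed under intersections. A *Moore family* is a set $\mathcal M$ of admissible languages closed under all intersections, including the empty intersection $\top$. Let $c(X)$ be the least member of $\mathcal M$ containing $\operatorname{tr}X$, and put

$$W_{\mathcal M}=\{f:X\to Y\mid c(X)=c(Y)\}.$$

**Theorem C (classification).**

*(a) For each Moore family $\mathcal M$ there is a model structure on $\mathcal C$ with weak equivalences $W_{\mathcal M}$ whose trivial fibrations are exactly the open maps. Its cofibrations are the $I$-cofibrations. A map $X\to Y$ is a fibration if and only if it is $I_{c(X)}$-injective. The homotopy category is equivalent to $(\mathcal M,\subseteq)$.*

*(b) Suppose a model structure on $\mathcal C$ respects bisimilarity and the maps in $I$ are cofibrations. Then $W=W_{\mathcal M}$ for a unique Moore family $\mathcal M$.*

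*Hence the model structures whose trivial fibrations are the open maps correspond bijectively to Moore families.*

**Corollary.**

1. *On $\mathbf{Tr}$, the finest of these structures identifies two trees exactly when their trace languages have the same confluent closure. For unfoldings of HDAs, this means having the same traces.*
2. *On $\mathbf{pHDA}$, under the hypotheses of C(b), every pHDA in which some path contains a termination is weakly equivalent to $\mathbf 1$. This includes every HDA with an edge leaving the root.*
3. *If $L$ is finite or countable, each of the two categories has exactly $2^{2^{\aleph_0}}$ model structures whose trivial fibrations are the open maps.*

Every object of $\mathbf{Tr}$ is cofibrant in B(a) and C(a). So these structures make $\mathbf{Tr}$ a category of cofibrant objects, in the sense dual to [1]. The weaker axioms do not recover bisimilarity either.

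**Theorem D.** *Give $\mathbf{Tr}$ any structure of a category of cofibrant objects in which open maps are weak equivalences. Then simulation-equivalent trees are joined by a zigzag of weak equivalences. If the maps in $I$ are cofibrations, so are any two finite trees whose trace languages have the same confluent closure.*

## 4. Proof of Theorem A

By (D1), each cell of a tree has a well-defined *depth*, and every step raises depth by one. A cell $x$ other than the root is of one of two kinds.

- A *start cell*: exactly one step ends at $x$, and it is a start.
- A *termination cell*: all steps ending at $x$ are terminations. The final maximal run of terminations of any path to $x$ begins at the same cell $b(x)$ and has the same composite operator $t(x)$. Thus $x=b(x)\cdot t(x)$.

Morphisms of trees preserve depth, kind, $b$ and $t$. By (D1) and (1), a function from a tree to a pHDA that preserves the root, types and steps is a morphism.

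**Lemma 1.** *Let $h$ send the cells of depth at most $n$ of a tree to a pHDA, preserving the root, types and steps. Let $x$ be a termination cell of depth $n+1$. If $x'\xrightarrow{s}x$ and $h(x')\xrightarrow{s}y$, then $y=h(b(x))\cdot t(x)$.*

*Proof.* There is a run of terminations from $b(x)$ to $x$ with last step $x'\xrightarrow{s}x$ and composite $t(x)$. Apply $h$ to all but its last step, append $h(x')\xrightarrow{s}y$, and use (1). ∎

**Sufficiency.** Let $B$ be a tree and $f$ injective. Let $p:Y\to Z$ be open, and let $a:A\to Y$ and $g:B\to Z$ satisfy $pa=gf$. We define a step-preserving $h:B\to Y$ with $ph=g$ and $hf=a$, by induction on depth. Send the root to the root.

Let $x$ be a start cell, with incoming step $x'\xrightarrow{s}x$.

- Suppose $x=f(z)$. Then $z$ is unique, and its incoming step $z'\xrightarrow{s}z$ has $f(z')=x'$. Put $h(x)=a(z)$. The step is preserved because $h(x')=a(z')$.
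- Otherwise, lift $g(x')\xrightarrow{s}g(x)$ at the reachable cell $h(x')$. Let $h(x)$ be the end of the lift.

Let $x$ be a termination cell. For each step $x'\xrightarrow{s}x$, lift its image under $g$ at $h(x')$. By Lemma 1 all these lifts end at the same cell, which we take as $h(x)$. If $x=f(z)$, choose a step $z'\xrightarrow{s}z$. Then $h(f(z'))=a(z')\xrightarrow{s}a(z)$, so $h(x)=a(z)$ by Lemma 1. This completes the construction of the lift.

**Necessity.** Let $f$ be an $I$-cofibration. The composite $\mathbf 0\to A\to B$ is an $I$-cofibration, so $B$ is a tree by (D3).

Let $Y$ be the HDA of all words over $L\times A$, with faces $y\cdot u=y|u$ and types given by projection to $L^*$. The map $Y\to\mathbf 1$ is open. Define $a:A\to Y$ by induction on depth.

- At a start cell $x$ with incoming step $x'\xrightarrow{(w,i,0)}x$, insert the letter $(w_i,x)$ into $a(x')$ at position $i$.
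- At a termination cell, put $a(x)=a(b(x))\cdot t(x)$.

All terminations exist in $Y$, so Lemma 1 shows that $a$ preserves steps. Since $f$ is an $I$-cofibration, $a$ factors through $f$.

Suppose $f(x)=f(y)$ with $x\ne y$ of least possible depth. If these are termination cells, then $t(x)=t(y)$, and $b(x)=b(y)$ by minimality. This gives $x=y$. So they are start cells, with the same incoming symbol $(w,i,0)$. Then $a(x)$ and $a(y)$ differ in position $i$, which contradicts the factorisation of $a$ through $f$. ∎

## 5. Proof of Theorem B

Let $J$ be any set of maps in $\mathcal C$. For each $X$ choose a $J$-injective map $QX\to X$ with $QX$ $J$-cofibrant. Write $X\preceq_JY$ if there is a map $QX\to Y$. Equivalently, every $J$-cofibrant object that maps to $X$ also maps to $Y$. This is a preorder, and any map $X\to Y$ gives $X\preceq_JY$.

**Proposition 2.** *$\mathcal C$ has a model structure with $W=\{f:X\to Y\mid Y\preceq_JX\}$. Its cofibrant objects are the $J$-cofibrant ones, every $J$-injective map is a trivial fibration, and $\mathrm{Ho}$ is the preorder $\preceq_J$.*

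*Proof.* The class $W$ consists of the maps inverted by a functor to a preorder. It therefore satisfies two-out-of-three and is closed under retracts. Let $T$ range over $J$-cofibrant objects, and define four classes:

- $C$: retracts of inclusions $A\to A\vee T$.
- $C_0$: retracts of such inclusions for which $T$ admits a map to $A$.
- $F_0$: maps $p:X\to Y$ through which every map $T\to Y$ lifts.
- $F$: maps $p:X\to Y$ through which every map $T\to Y$ lifts, provided $T$ admits a map to $X$.

The classes $F_0$ and $F$ are exactly the maps with the right lifting property for $C$ and $C_0$ respectively. For the converse inclusions, take $A=X$. The two descriptions of $\preceq_J$ give $F\cap W=F_0$.

Any map $X\to Y$ factors as

$$X\to X\vee QY\to Y\qquad\text{and as}\qquad X\to X\vee Q(X\times Y)\to Y .$$

The first is a $(C,F_0)$ factorisation. In the second, the left map lies in $C_0$. To see that the right map lies in $F$, suppose $T$ maps to the middle object. Then $T$ maps to $X$. So any map $T\to Y$ factors through $X\times Y$, and hence through $Q(X\times Y)$. Thus $(C,F_0)$ and $(C_0,F)$ are weak factorisation systems.

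Clearly $C_0\subseteq C\cap W$. Conversely, factor $f\in C\cap W$ as $pj$ with $j\in C_0$ and $p\in F$. Then $p\in F\cap W=F_0$, so $f$ lifts against $p$ and is a retract of $j$. Hence $(W,C,F)$ is a model structure.

Every $J$-injective map lies in $F_0$, and every $J$-cofibrant object is cofibrant. A cofibrant $X$ is a retract of $QX$, so it is $J$-cofibrant.

Every object is fibrant. The fold $T\vee T\to T$ lies in $W$, so $T\vee T$ is a cylinder for $T$, and any two maps $T\to Y$ are homotopic. Thus $\mathrm{Ho}(X,Y)$ is a singleton if $X\preceq_JY$, and is empty otherwise. ∎

Since $J$ is arbitrary, Proposition 2 also applies to the path categories with shortcuts or further homotopies suggested in [5]. We do not describe their cofibrant objects here.

**Lemma 3.** *$X\preceq Y$ if and only if there is a map $UX\to Y$.*

*Proof.* A simulation spans a sub-pHDA $R\subseteq X\times Y$ whose projection to $X$ is open. By (D3), $UX\to X$ lifts to $R$, which maps to $Y$.

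Conversely, let $h:UX\to Y$, and let $\varepsilon:UX\to X$ be the counit. The pairs $(\varepsilon z,hz)$ form a simulation, because $\varepsilon$ is open and every cell of $UX$ is reachable. ∎

**Part (a).** Apply Proposition 2 with $J=I$ and $Q=U$, and use (D3) and Lemma 3.

**Part (b).** We use Freyd's cardinality argument [11, V.2]. Let $X$ be cofibrant and $Z$ fibrant in the given structure.

For any cardinal $\kappa\ge1$, the fold $\bigvee_\kappa X\to X$ is open: a step can be lifted within any copy that contains the given cell. So these two objects are isomorphic in $\mathrm{Ho}$, and

$$|\mathrm{Ho}(X,Z)|^\kappa=\Big|\mathrm{Ho}\Big(\bigvee\nolimits_\kappa X,Z\Big)\Big|=|\mathrm{Ho}(X,Z)| .$$

Taking $\kappa>|\mathrm{Ho}(X,Z)|$ forces $|\mathrm{Ho}(X,Z)|\le1$. Thus $\mathrm{Ho}$ is a preorder.

Every $X$ is bisimilar to $UX$. By Lemma 3, $X\preceq Y$ therefore gives an arrow $X\to Y$ in $\mathrm{Ho}$. It follows that simulation-equivalent objects are isomorphic in $\mathrm{Ho}$, and that every map in $W_{\rm sim}$ is invertible there.

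**Part (c).** The one-dimensional trees $a.a$ and $a.a+a$ map to each other, but they have different completed traces. By (b), every model structure that respects bisimilarity identifies them. This proves the first statement.

Simulation equivalence is realised by (a). For trace equivalence, apply Proposition 2 to $J=\{\mathbf 0\to P_\sigma:\sigma\in\top\}$. Take $QX$ to be the coproduct of the shapes of all paths in $X$. Then $X\preceq_JY$ means $\operatorname{tr}X\subseteq\operatorname{tr}Y$. ∎

## 6. Proof of Theorem C(a)

**Lemma 4.** *Let $K$ be a language. An $I$-cofibration $j:A\to B$ with $\operatorname{tr}B\subseteq K$ is an $I_K$-cofibration.*

*Proof.* Factor $j=qi$, with $i$ a relative $I_K$-complex and $q$ an $I_K$-injective map. A square from $P_\sigma\to P_{\sigma s}$ to $q$ exists only if $\sigma s\in\operatorname{tr}B\subseteq K$. So $q$ is open. Hence $j$ lifts against $q$ and is a retract of $i$. ∎

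Call $F$ *determinate* if, whenever $\sigma s\in\operatorname{tr}F$, every path in $F$ with spine $\sigma$ extends by an $s$-step.

**Lemma 5.** *Let $F$ be determinate. Then every tree $T$ with $\operatorname{tr}T\subseteq\operatorname{tr}F$ maps to $F$, and $\operatorname{tr}F$ is confluent. The trace language of any HDA is also confluent.*

*Proof.* The map $F\to\mathbf 1$ is $I_{\operatorname{tr}F}$-injective. The first claim follows from Lemma 4 applied to $\mathbf 0\to T$.

Now let $\sigma\approx\sigma'$, with $\sigma s$ and $\sigma'$ in $\operatorname{tr}F$. Take a path with spine $\sigma s$, and let $\pi$ be its prefix with spine $\sigma$. From left to right, replace each maximal run of terminations in $\pi$ by the corresponding run of $\sigma'$.

The new steps exist by determinacy, because at each stage the spine built so far is a prefix of $\sigma'$. By (1), each new run ends where the old one did. We obtain a path with spine $\sigma'$ and the same endpoint as $\pi$. Hence $\sigma's\in\operatorname{tr}F$.

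In an HDA all terminations exist, so the same argument applies. ∎

**Lemma 6.** *Let $K$ be admissible for $\mathcal C$, and let $X\to Z$ be a relative $I_K$-complex in $\mathcal C$. If $\operatorname{tr}X\subseteq K$, then $\operatorname{tr}Z\subseteq K$.*

*Proof.* A path in a filtered colimit comes from some stage. So it suffices to treat the attachment of $s$ to one path with spine $\sigma$, where $\sigma s\in K$.

*Case $\mathcal C=\mathbf{Tr}$.* Inside $U\mathbf 1$, take the cells $[\tau]$ with $\tau\in K$ and the steps $[\tau]\xrightarrow{t}[\tau t]$ with $\tau t\in K$. Take as faces all composites of these elementary faces. They are single-valued because they hold in $U\mathbf 1$, so they define a pHDA $D_K$.

We claim that a path in $D_K$ with spine $\rho$ has $\rho\in K$ and ends at $[\rho]$. Suppose this holds for a given path. A further step has the form $[\tau]\xrightarrow{t}[\tau t]$, with $\tau\approx\rho$ and $\tau t\in K$. Confluence gives $\rho t\in K$, and $[\rho t]=[\tau t]$. This proves the claim by induction. In particular $\operatorname{tr}D_K\subseteq K$.

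A tree with traces in $K$ has exactly one map to $D_K$. It sends a cell to the class of the spine of any path reaching it. So the maps from $X$ and $P_{\sigma s}$ to $D_K$ agree on $P_\sigma$. They induce a map $Z\to D_K$, whence $\operatorname{tr}Z\subseteq K$.

*Case $\mathcal C=\mathbf{pHDA}$.* There is nothing to prove for $K=\top$. Let $K=K_E$ and $s=(w,i,0)\in E$, and let $x$ be the end of the path. Adjoin to $X$ one cell $y$ of type $w$, whose non-identity faces are

$$y\cdot(e_i^0v)=x\cdot v\quad\text{whenever }x\cdot v\text{ is defined.}$$

This is single-valued because $e_i^0v$ determines $v$, and it satisfies (1). A map out of the result consists of a map $g$ out of $X$ together with an $s$-step out of $g(x)$. So the result is the pushout $Z$. Its only new step is $x\xrightarrow{s}y$, and therefore $\operatorname{tr}Z\subseteq K_E$. ∎

**Proof of C(a).** The class $W=W_{\mathcal M}$ consists of the maps inverted by the functor $c:\mathcal C\to\mathcal M$. It satisfies two-out-of-three, is closed under retracts, and contains the open maps.

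Let $\mathrm{Cof}$ be the class of $I$-cofibrations. Together with the open maps it forms a weak factorisation system on $\mathcal C$. Let $\mathrm{Fib}$ be the class of maps with the right lifting property for $\mathrm{Cof}\cap W$.

Every $I_{c(X)}$-injective map $p:X\to Y$ lies in $\mathrm{Fib}$. Indeed, given a square to $p$ from a map $j:A\to B$ in $\mathrm{Cof}\cap W$, we have

$$\operatorname{tr}B\subseteq c(B)=c(A)\subseteq c(X),$$

and Lemma 4 supplies a lift.

Given $f:X\to Y$, factor it as a relative $I_{c(X)}$-complex $i:X\to Z$ followed by an $I_{c(X)}$-injective map $p$. By Lemma 6, $c(Z)=c(X)$. So $i\in\mathrm{Cof}\cap W$ and $p\in\mathrm{Fib}$. Thus $(\mathrm{Cof}\cap W,\mathrm{Fib})$ is a weak factorisation system. If $f\in\mathrm{Fib}$, then $f$ is a retract of $p$. This proves the description of the fibrations.

Open maps lie in $\mathrm{Fib}\cap W$. Conversely, write $f\in\mathrm{Fib}\cap W$ as $qi$, with $i\in\mathrm{Cof}$ and $q$ open. Then $i\in W$, so $f$ is a retract of $q$ and is open. We have obtained the required model structure.

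By Theorem B(b), $\mathrm{Ho}$ is a preorder. The induced functor $c:\mathrm{Ho}\to\mathcal M$ is surjective on objects, since $c(P_K)=K$ for $K\in\mathcal M$. If $c(X)\subseteq c(Y)$, then $UY\to UX\vee UY$ lies in $W$. This gives an arrow $X\to Y$ in $\mathrm{Ho}$, so the functor is an equivalence. ∎

## 7. Proof of Theorem C(b) and the Corollary

Fix a model structure on $\mathcal C$ that respects bisimilarity and in which the maps in $I$ are cofibrations. Its trivial fibrations are open, so all trees are cofibrant. Consider

$$j_{\sigma s}:P_{\sigma s}\vee P_\sigma\longrightarrow P_{\sigma s}\vee P_{\sigma s}.$$

This map is a pushout of a map in $I$. It lies in $W_{\rm sim}$, because its codomain maps to its domain. By Theorem B(b), it is a trivial cofibration.

**Lemma 7.** *Let $F$ be fibrant and put $K=\operatorname{tr}F$.*

1. *$F$ is determinate.*
2. *$\mathrm{Ho}(X,F)\neq\emptyset$ if and only if $\operatorname{tr}X\subseteq K$.*
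3. *Suppose $\sigma s\in\operatorname{tr}X\subseteq K$. If $X'$ is obtained by attaching $s$ to any path in $X$ with spine $\sigma$, then $\operatorname{tr}X'\subseteq K$.*

*Proof.* Part 1 is the extension property of $F$ along the maps $j_{\sigma s}$.

For part 2, $X$ is weakly equivalent to the cofibrant object $UX$. So $\mathrm{Ho}(X,F)$ is nonempty exactly when $UX$ maps to $F$. By Lemma 5, this happens exactly when $\operatorname{tr}X\subseteq K$.

For part 3, the given path and a path with spine $\sigma s$ exhibit $X\to X'$ as a pushout of $j_{\sigma s}$. So $X\to X'$ is a weak equivalence, and part 2 applies. ∎

**Lemma 8.** *If $F$ is fibrant, then $K=\operatorname{tr}F$ is admissible.*

*Proof.* For $\mathbf{Tr}$ this follows from Lemmas 5 and 7. Let $\mathcal C=\mathbf{pHDA}$.

*Case 1: some spine in $K$ contains a termination.* Choose $\sigma s\in K$ such that $\sigma$ consists of starts and $s=(w,i,1)$. Put $n=|w|$. We show that an arbitrary spine $\tau$ lies in $K$. The idea is to arrange that attaching $s$ forces an unreachable copy of $P_\tau$ onto the root.

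Start with the disjoint union of $P_{\sigma s}\vee P_\sigma$ and $P_\tau$, rooted at the root $z_1$ of the first part. Let $z_2$ be the initial cell of $P_\tau$. Let $x$ be the last cell of the summand $P_\sigma$. No operator defined on $x$ contains a $1$.

For $k=1,2$, add the following cells.

- A cell $y_k$ of type $w|e_i^1$, whose only non-identity face is $y_k\cdot1^{n-1}=z_k$. If $n=1$, add no cell and put $y_k=z_k$.
- A cell $g_k$ of type $wa$, for a fixed $a\in L$. Write $(v,1)$ for the operator $v$ with a $1$ appended. The non-identity faces of $g_k$ are
$$g_k\cdot(v,1)=x\cdot v\ \ \text{(when defined)},\qquad g_k\cdot(e_i^1,1)=y_k,\qquad g_k\cdot1^{n+1}=z_k .$$

The listed operators are distinct, except that for $n=1$ the last two equations coincide. The faces are closed under composition, so we have a pHDA $X$.

Every added face has an operator containing a $1$. So every added step is a termination out of an added cell. Hence no path leaves $P_{\sigma s}\vee P_\sigma$, and $\operatorname{tr}X$ is the set of prefixes of $\sigma s$.

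Attach $s$ to the path ending at $x$, obtaining $X'$. In $X'$ the face $x\cdot e_i^1$ is defined. Since $x=g_k\cdot e_{n+1}^1$, condition (1) gives

$$y_1=x\cdot e_i^1=y_2\quad\text{in }X'.$$

Thus $z_1=z_2$ in $X'$, and $\tau\in\operatorname{tr}X'$. By Lemma 7(3), $\tau\in K$. Therefore $K=\top$.

*Case 2: all symbols occurring in $K$ are starts.* Let $E$ be the set of these symbols, so that $K\subseteq K_E$. We prove the reverse inclusion by induction on length.

Let $\sigma's\in K_E$ with $|\sigma'|=n$. Since $s\in E$, there is a spine $\sigma s\in K$. The spines $\sigma$ and $\sigma'$ end in the same type $w$, which is determined by $s$. Both consist of starts, so $|\sigma|=|w|=n$.

Consider the cube of type $w$. Its cells are the operators $u$ of length $n$, with types $w|u$, faces $u\cdot v=uv$ and root $0^n$. Taking faces backwards from $*^n$ gives two paths from $0^n$ to $*^n$, with spines $\sigma$ and $\sigma'$. Let $G$ consist of the cells and steps of these two paths, together with all composite faces.

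Every path in $G$ has length at most $n$ and uses only symbols from $E$. By induction, $\operatorname{tr}G\subseteq K$. No step ends at a root, so $X=P_{\sigma s}\vee G$ satisfies $\sigma s\in\operatorname{tr}X\subseteq K$.

Attach $s$ to the chosen path in $G$ with spine $\sigma$. The two chosen paths share their endpoint, so the result has a path with spine $\sigma's$. By Lemma 7(3), $\sigma's\in K$. Hence $K=K_E$. ∎

**Proof of C(b).** Put $\mathcal M=\{\operatorname{tr}F:F\text{ fibrant}\}$. Products of fibrant objects are fibrant, so Lemma 8 shows that $\mathcal M$ is a Moore family.

Let $X\to RX$ be a fibrant replacement. By Lemma 7(2), $\operatorname{tr}X$ and $\operatorname{tr}RX$ are contained in the same members of $\mathcal M$. Thus $c(X)=\operatorname{tr}RX$. Since $\mathrm{Ho}$ is a preorder, a map $f:X\to Y$ satisfies

$$f\in W\iff\mathrm{Ho}(Y,RX)\ne\emptyset\iff\operatorname{tr}Y\subseteq c(X)\iff c(Y)=c(X).$$

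So $W=W_{\mathcal M}$.

The class $W_{\mathcal M}$ determines $\mathcal M$. Indeed, a language $K$ lies in $\mathcal M$ if and only if every map $P_K\to Y$ in $W_{\mathcal M}$ has $\operatorname{tr}Y=K$. For the "if" direction, take $Y=P_{c(P_K)}$.

Finally, a model structure whose trivial fibrations are the open maps satisfies the hypotheses of (b). It is determined by its cofibrations and weak equivalences. This gives the stated bijection. ∎

**Proof of the Corollary.** For 1, let $\mathcal M$ consist of all confluent languages, and use the last statement of Lemma 5.

For 2, the only admissible language containing a termination is $\top$.

For 3, there are countably many spines, which gives the upper bound. For the lower bound, fix $a\in L$. Each sequence $(i_n)_{n\ge1}$ with $1\le i_n\le n$ gives a set $E=\{(a^n,i_n,0):n\ge1\}$. The resulting languages $K_E$ are admissible in both categories, and they form an antichain of size $2^{\aleph_0}$. Any subset of this antichain can be recovered from the Moore family it generates, as the set of maximal members other than $\top$. ∎

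## 8. Proof of Theorem D

We use only the following axioms: weak equivalences satisfy two-out-of-three, every map $\mathbf 0\to X$ is a cofibration, and both cofibrations and trivial cofibrations are stable under pushout.

The fold $X\vee X\to X$ is open, so the inclusion $X\to X\vee X$ is a trivial cofibration. Pushing out along a map $X\to Y$ gives:

$$\text{if }X\text{ maps to }Y,\text{ then }Y\to Y\vee X\text{ is a trivial cofibration.}\tag{2}$$

By Lemma 3, simulation-equivalent trees $X$ and $Y$ map to each other. So $X\to X\vee Y\leftarrow Y$ is a zigzag of weak equivalences. This proves the first claim.

Now suppose the maps in $I$ are cofibrations. Apply (2) with $Y=P_{\sigma s}$, once with $X=P_\sigma$ and once with $X=P_{\sigma s}$. By two-out-of-three, $j_{\sigma s}$ is a trivial cofibration.

Let $X$ be a finite tree, and let $K$ be the confluent closure of $\operatorname{tr}X$. Let $N$ be the greatest depth in $X$, and let $S$ be the finite set of symbols occurring in $X$. The spines over $S$ of length at most $N$ form a confluent language, so they include $K$.

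As long as the current tree is not determinate, choose a trace $\sigma s$ and a path with spine $\sigma$ that has no $s$-extension. Attach $s$ to that path. Each such attachment has these properties:

- It is a pushout of $j_{\sigma s}$, hence a weak equivalence.
- It is injective, by Theorem A.
- It keeps all traces in $K$, by Lemma 6.
- It adds at most one cell, one level deeper than the cell at which it is made.

At most $|S|$ attachments are made at any cell, and depth never exceeds $N$. By induction on depth, only finitely many cells ever appear. So the process stops, at a determinate tree $\widehat X$. By Lemma 5, $\operatorname{tr}\widehat X$ is confluent, and it therefore equals $K$.

If $Y$ is another finite tree with the same confluent closure, then $\widehat X$ and $\widehat Y$ map to each other by Lemma 5. By (2) they are joined by a zigzag of weak equivalences, and hence so are $X$ and $Y$. ∎
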